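\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\tW}{\widetilde W}
\newcommand{\hT}{\widehat T}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Cat}{\mathrm{Cat}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On the dimension of the geometric part of the center of the small quantum group}
\author{Claude}
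\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The center of the small quantum group $\fu_\zeta^\vee$ contains the affine Weyl group invariants in the cohomology of a space $\Gr^{\gamma,\zeta}$ from affine Springer theory. The dimension of this subalgebra is known to be a rational Coxeter--Catalan number. We give a short elementary proof of this formula. It rests on a basis of the homology of $\Gr^{\gamma,\zeta}$ which contains a basis of the $(-1)$-eigenspace of every simple reflection.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a simply connected simple group $G$ over $\C$ of rank $r$, with maximal torus and Borel subgroup $T\subset B$, and write $\ft\subset\fg$ for the Lie algebras of $T\subset G$. Let $\Lambda$ be the cocharacter lattice, which is also the coroot lattice. The Weyl group $W$ has Coxeter number $h$ and exponents $e_1,\dots,e_r$, and for $m$ coprime to $h$ we put
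\[
\Cat_W(m,h)=\frac1{|W|}\prod_{j=1}^r(m+e_j).
\]
Choose a primitive $\ell$-th root of unity $\zeta$ and a regular element $s\in\ft^{reg}$, and set $\gamma=t^{\ell-1}s$. Loop rotation by $\zeta$ acts on the affine Springer fiber $\Gr^\gamma$, with fixed locus $\Gr^{\gamma,\zeta}$. Lattice translations and monodromy in $s$ define the \emph{dot action} of $\tW=W\ltimes\ell\Lambda$ on $H^*(\Gr^{\gamma,\zeta})$. All (co)homology has complex coefficients.

The purpose of this paper is to give a direct proof of the following formula.

\begin{theorem}\label{thm:main}
If $\ell\ge1$ is coprime to $h$, then
\[
\dim H^*(\Gr^{\gamma,\zeta})^{\tW}=\Cat_W((h+1)\ell-h,h).
\]
\end{theorem}

The formula is the main theorem of Hemelsoet, Kivinen and Lachowska \cite{HKL}, and was also obtained by Bezrukavnikov, Boixeda Alvarez, Shan and Vasserot \cite[Theorem C]{BBASV}. In \cite{HKL} one assumes in addition that $\ell$ is odd, larger than $h$, and coprime to $h+1$ and to the determinant of the Cartan matrix. For such $\ell$, the invariants embed by \cite{BBASV} into $Z(\fu_\zeta^\vee)^{G^\vee}$, the invariant center of the small quantum group of the Langlands dual Lie algebra. The image is the subalgebra denoted $Z(\fu_\zeta^\vee)^{G^\vee}_{geom}$ in \cite{HKL}, and it is conjectured in \cite{BBASV} to be the whole invariant center.

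Both earlier proofs compare the cohomology with another object. In \cite{BBASV} this object is an elliptic affine Springer fiber. In \cite{HKL} the space is split into blocks, and the Springer action reduces the singular blocks to the regular one. The regular block is then handled by a theorem of Boixeda Alvarez and Losev \cite[Theorem 1.2]{BAL}, whose lower bound uses Procesi sheaves and Cherednik algebras. We need none of these results. Our inputs are the Bruhat decomposition, the localization theorem for torus actions, and Haiman's count of the $W$-orbits on $\Lambda/m\Lambda$.

What we prove is a basis theorem, which treats all blocks at once. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\theta$ the highest root, and let
\[
\Sigma=\{\lambda\in\Lambda\mid \langle\alpha_i,\lambda\rangle>-\ell\ \ (1\le i\le r),\ \ \langle\theta,\lambda\rangle<2\ell\}.
\]
The space $\Gr^{\gamma,\zeta}$ is paved by affine spaces $C_\lambda$, $\lambda\in\Lambda$.

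\begin{theorem}\label{thm:basis}
For every $\ell\geq1$, the classes $[\overline{C_\lambda}]$ with $\lambda\in\Sigma$ project to a basis of the coinvariants $H_*(\Gr^{\gamma,\zeta})_{\tW}$.
\end{theorem}

Here is the idea of the proof. The coinvariants are the quotient of the homology by the sum of the $(-1)$-eigenspaces of the $r+1$ simple reflections. The size of each eigenspace is found by a computation at two fixed points, but this does not determine the size of their sum. However, the simple reflections for which a given cell contributes a $(-1)$-eigenvector generate a \emph{finite} group. Antisymmetrizing over this group produces one vector that serves all of them. Each eigenspace is then spanned by a subset of a single basis, and so is their sum.

Several ingredients come from earlier work. The paving and the use of localization are due to Goresky, Kottwitz and MacPherson \cite{GKM04,GKM06}. The spanning half of Theorem \ref{thm:basis} is in essence the upper bound argument of \cite{BBASV} and \cite[\S6.2]{BAL}, and simplices such as $\Sigma$ appear in the work of Sommers \cite{Som}. The computation for one reflection is a coarse affine analogue of the formulas of Cho, Hong and Lee for Hessenberg varieties \cite[Theorem B]{CHL}; they also symmetrize cell classes, in the case of the permutohedral variety. The property we ask of our basis is modeled on the Kazhdan--Lusztig basis \cite{KL}. Our contribution is the construction in Section \ref{sec:basis}, which gives linear independence together with spanning, so that no separate lower bound is needed.

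Section \ref{sec:asf} sets up the paving and the dot action and analyzes one simple reflection. Section \ref{sec:dim} constructs the basis and proves both theorems.

\section{Affine Springer fibers}\label{sec:asf}

\subsection{Definitions}

Until Section \ref{sec:count}, $\ell$ is any positive integer. Write $\cO=\C[[t]]$, $\cK=\C((t))$ and $\Gr=G(\cK)/G(\cO)$. Our space is
\[
X=X(s)=\Gr^{\gamma,\zeta}=\{gG(\cO)\in\Gr^\zeta\mid \Ad_{g^{-1}}(t^{\ell-1}s)\in\fg(\cO)\}.
\]
It is stable under $\hT=T\times\mathbb G_m^{rot}$. Let $\delta$ be the tautological character of the loop rotation torus $\mathbb G_m^{rot}$. Let $S=H^*_{\hT}(pt)$ be the polynomial ring generated by the characters of $\hT$, and $S_+$ its ideal of elements without constant term.

We view a character $a=\chi+k\delta$ as the affine function $a(\lambda)=\langle\chi,\lambda\rangle+k$ on $\Lambda$. The group $\tW=W\ltimes\ell\Lambda$ acts on $\Lambda$ by affine maps, and hence on characters and on $S$ by $(wa)(\lambda)=a(w^{-1}\lambda)$. By \emph{affine roots} we mean the characters $\alpha+k\delta$ with $\alpha$ a root and $k\in\ell\Z$. Such a root is positive if $k>0$, or if $k=0$ and $\alpha>0$. It has a root vector $E_a=t^kE_\alpha$ and a root subgroup $U_a=\exp(\C E_a)$. The simple affine roots are
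\[
a_0=\ell\delta-\theta,\qquad a_i=\alpha_i\quad(1\le i\le r),
\]
and the corresponding reflections $\sigma_0,\dots,\sigma_r$ are Coxeter generators of $\tW$. In this notation
\begin{equation}\label{eq:sigma}
\Sigma=\{\lambda\in\Lambda\mid a_i(\lambda)>-\ell\text{ for }0\le i\le r\}.
\end{equation}

For $\lambda\in\Lambda$ define two finite sets of affine roots,
\[
\Inv(\lambda)=\{a>0\mid a(\lambda)<0\},\qquad N(\lambda)=\{a>0\mid -\ell<a(\lambda)<0\},
\]
and put
\[
L(\lambda)=|\Inv(\lambda)|,\qquad \epsilon_\lambda=\prod_{a\in N(\lambda)}a\in S.
\]
Each set $\{L\le n\}$ is finite. The reflection $\sigma_i$ negates $a_i$ and permutes the other positive affine roots. So if $a_i(\mu)>0$ and $\lambda=\sigma_i\mu$, then
\begin{equation}\label{eq:step}
L(\lambda)=L(\mu)+1,\qquad
\epsilon_\lambda=\begin{cases}a_i\,\sigma_i(\epsilon_\mu)&\text{if }a_i(\mu)<\ell,\\ \sigma_i(\epsilon_\mu)&\text{if }a_i(\mu)\ge\ell.\end{cases}
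\end{equation}

Next we recall the Schubert cells of $\Gr^\zeta$; see also \cite[\S4]{RW}. Let $\bI\subset G(\cO)$ be the Iwahori subgroup defined by $B$, and let $p_\lambda=t^{-\lambda}G(\cO)$. The Bruhat decomposition says that $\Gr=\bigsqcup_\lambda\bI p_\lambda$. Moreover, $\bI p_\lambda$ is $\hT$-equivariantly the product of the root subgroups of all positive $a=\alpha+k\delta$, $k\in\Z$, with $a(\lambda)<0$. Taking $\zeta$-fixed points retains the factors with $k\in\ell\Z$. Hence
\[
\Gr^\zeta=\bigsqcup_{\lambda\in\Lambda}O_\lambda,\qquad O_\lambda=\bI^\zeta p_\lambda,
\]
and the unipotent group $U_\lambda=\prod_{a\in\Inv(\lambda)}U_a$ acts simply transitively on $O_\lambda$. In particular $\dim O_\lambda=L(\lambda)$.

Lift each $w\in\tW$ to an element $\dot w\in N_G(T)\,t^{\ell\Lambda}$, translation by $\nu\in\ell\Lambda$ being lifted to $t^{-\nu}$. Then $\dot wp_\lambda=p_{w\lambda}$. Let $\bP_i=\bI^\zeta\cup\bI^\zeta\dot\sigma_iU_{a_i}$ be the $i$-th minimal parahoric subgroup of $G(\C((t^\ell)))$. Since $U_{a_i}$ fixes $p_\mu$ when $a_i(\mu)\ge0$, the $\bP_i$-orbits on $\Gr^\zeta$ are the sets $O_\lambda\cup O_{\sigma_i\lambda}$. They have dimension
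\[
L_i(\lambda)=\max\{L(\lambda),L(\sigma_i\lambda)\}\in\{L(\lambda),L(\lambda)+1\}.
\]

Call a finite set $\Omega\subset\Lambda$ \emph{closed} if $\bigcup_{\lambda\in\Omega}O_\lambda$ is closed, and let $X_\Omega$ be the intersection of this union with $X$. It is a projective variety. The boundary of an orbit consists of orbits of smaller dimension. Therefore the sets $\{L\le n\}$ and $\{L_i\le n\}$ are closed, and so is $\{L_i\le n-1\}\cup\{\lambda,\sigma_i\lambda\}$ when $L_i(\lambda)=n$.

\subsection{The paving and the dot action}

The results of this subsection are known, and we include their short proofs.

\begin{lemma}\label{lem:paving}
The cell $C_\lambda=X\cap O_\lambda$ is $\hT$-equivariantly isomorphic to the vector space $\bigoplus_{a\in N(\lambda)}\C E_a$, by an isomorphism depending algebraically on $s\in\ft^{reg}$. It contains $U_ap_\lambda$ for each $a\in N(\lambda)$.
\end{lemma}

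\begin{proof}
For $u=\exp(\sum z_aE_a)\in U_\lambda$ write $\Ad_{u^{-1}}s=s+\sum y_aE_a$, with both sums over $a=\alpha+k\delta\in\Inv(\lambda)$. Expanding the exponential shows that $y_a$ equals $\alpha(s)z_a$ plus a polynomial in $s$ and the $z_b$ with $b(\lambda)>a(\lambda)$. Since $\alpha(s)\ne0$, the $y_a$ form a $\hT$-equivariant system of coordinates on $O_\lambda$. Now $up_\lambda\in X$ if and only if
\[
\Ad_{t^\lambda u^{-1}}(t^{\ell-1}s)=t^{\ell-1}s+\sum y_a\,t^{\ell-1+a(\lambda)}E_\alpha
\]
lies in $\fg(\cO)$, that is, if and only if $y_a=0$ for all $a\notin N(\lambda)$. Finally, $U_ap_\lambda$ is the $y_a$-axis.
\end{proof}

Put $c_\lambda=[\overline{C_\lambda}]$. For a class $f\in H^*_{\hT}(X_\Omega)$ and $\lambda\in\Omega$, let $f(\lambda)\in S$ be its restriction to $p_\lambda$. The compactly supported cohomology of a cell, ordinary or equivariant, is freely generated by its Thom class, which has even degree. So the long exact sequences of the paving split into short ones. For closed sets $\Omega'\subset\Omega$ this gives the following.

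\begin{enumerate}
\item[(P1)] The $c_\lambda$, $\lambda\in\Omega$, are a basis of $H_*(X_\Omega)$. Thus the $c_\lambda$, $\lambda\in\Lambda$, are a basis of $V:=H_*(X)$.
\item[(P2)] The map $H^*_{\hT}(X_\Omega)\to H^*_{\hT}(X_{\Omega'})$ is onto. Its kernel $K$ is a free $S$-module, and $K/S_+K=H^*(X_\Omega,X_{\Omega'})$ is dual to $H_*(X_\Omega)/H_*(X_{\Omega'})$.
\item[(P3)] If $\Omega\setminus\Omega'=\{\lambda\}$, then $K$ is generated by the Thom class of $C_\lambda$. This class has value $\epsilon_\lambda$ at $\lambda$. Its image in $H^*(X_\Omega)$ pairs to $1$ with $c_\lambda$ and to $0$ with $c_\nu$ for $\nu\in\Omega'$.
\item[(P4)] A class $f\in H^*_{\hT}(X_\Omega)$ is determined by its values $f(\lambda)$, $\lambda\in\Omega$.
\end{enumerate}

Here (P4) follows from freeness and the localization theorem, which says that the kernel of restriction to the fixed points is $S$-torsion (see \cite{GKM98}). In each degree, the ordinary and equivariant cohomology of $X$ are the inverse limits of the finite-dimensional groups attached to the $X_\Omega$. It follows that $H^*_{\hT}(X)$ embeds in the functions $\Lambda\to S$, and maps onto $H^*(X)$ and onto each $H^*_{\hT}(X_\Omega)$.

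If $w\in\tW$ has linear part $\bar w\in W$, then $\dot w$ maps $X(s)$ isomorphically to $X(\bar ws)$. The dot action of $w$ on (co)homology is this isomorphism followed by parallel transport from $\bar ws$ back to $s$. For $w\in\ell\Lambda$ this is the lattice action, and for $w\in W$ it is the monodromy action. The next lemma recovers the usual formula for it; compare \cite{BAL,CM}, and \cite{Tym,BC} for Hessenberg varieties.

\begin{lemma}\label{lem:dot}
Parallel transport over $\ft^{reg}$ exists and is independent of the path. The dot action on $H^*(X)$ is induced by the action on $H^*_{\hT}(X)$ given by
\begin{equation}\label{eq:dot}
(wf)(\lambda)=w\bigl(f(w^{-1}\lambda)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The varieties $X_\Omega(s)$ form a proper family over $\ft^{reg}$, and by Lemma \ref{lem:paving} this family is paved by trivial families of cells. So in each degree their ordinary and equivariant cohomology sheaves are iterated extensions of constant sheaves, hence local systems. By (P4) the equivariant system embeds in the constant system of functions $\Omega\to S$. It is therefore constant, parallel transport preserves the values $f(\lambda)$, and the quotient system $H^*(X_\Omega(s))$ is constant as well. Finally, $\dot w$ sends $p_\lambda$ to $p_{w\lambda}$ and normalizes $\hT$, acting on its characters by $w$. This gives \eqref{eq:dot}.
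\end{proof}

Suppose that $\Omega$ is closed and $\sigma_i$-stable. Then \eqref{eq:dot} defines an action of $\sigma_i$ on the quotient $H^*_{\hT}(X_\Omega)$ of $H^*_{\hT}(X)$, and hence on $H^*(X_\Omega)$. The surjection $H^*(X)\to H^*(X_\Omega)$ commutes with $\sigma_i$. Dually, the subspace $H_*(X_\Omega)\subset V$ is $\sigma_i$-stable.

\subsection{The action of a simple reflection}

Define finite-dimensional subspaces of $V$ by
\[
F_n=\operatorname{span}\{c_\lambda\mid L(\lambda)\le n\},\qquad F_n^i=\operatorname{span}\{c_\lambda\mid L_i(\lambda)\le n\}.
\]
They vanish for $n<0$. We have just seen that $F_n^i$ is $\sigma_i$-stable. As $L\le L_i\le L+1$, we get
\begin{equation}\label{eq:filtration}
F_{n-1}\subset F_n^i\subset F_n,\qquad \sigma_iF_{n-1}\subset F_n.
\end{equation}

\begin{proposition}\label{prop:rankone}
Let $0\le i\le r$.
\begin{enumerate}
\item[(a)] If $a_i(\mu)\ge\ell$, then $\sigma_ic_\mu\in c_{\sigma_i\mu}+F_{L(\mu)}$.
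\item[(b)] The $(-1)$-eigenspace of $\sigma_i$ on $F_n^i$ has dimension
\[
\#\{\lambda\in\Lambda\mid L(\lambda)\le n,\ a_i(\lambda)\le-\ell\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $a=a_i$ and $\sigma=\sigma_i$. Take $\mu$ with $a(\mu)\ge0$, and put $\lambda=\sigma\mu$ and $n=L(\lambda)=L_i(\lambda)$. The sets
\[
\Omega'=\{L_i\le n-1\},\qquad \Omega=\Omega'\cup\{\lambda,\mu\}
\]
are closed and $\sigma$-stable, and $\Omega\setminus\{\lambda\}=\Omega\cap\{L\le n-1\}$ is closed. Let $Q_\lambda=H_*(X_\Omega)/H_*(X_{\Omega'})$, which is spanned by $c_\lambda$ and $c_\mu$. As a representation of $\langle\sigma\rangle$, the quotient $F_n^i/F_{n-1}^i$ is the direct sum of the $Q_\lambda$ with $a(\lambda)\le0$ and $L(\lambda)=n$. To prove (b), it thus suffices to show that $Q_\lambda$ is trivial if $a(\mu)<\ell$, and is the regular representation if $a(\mu)\ge\ell$. We compute in the dual space $K/S_+K$ from (P2).

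\emph{Case $a(\mu)=0$.} Here $\lambda=\mu$, and $\sigma$ permutes $N(\lambda)$. So it fixes $\epsilon_\lambda$ and the Thom class, and $Q_\lambda$ is trivial.

In the other two cases, record $f\in K$ as the pair $(f(\lambda),f(\mu))$, so that $\sigma(f_1,f_2)=(\sigma f_2,\sigma f_1)$. By (P2) and (P3), $K$ has a homogeneous basis
\[
\xi=(\epsilon_\lambda,0),\qquad \eta=(g,\epsilon_\mu),
\]
where $\xi$ is the Thom class of $C_\lambda$ and $\eta$ extends the Thom class of $C_\mu$.

\emph{Case $a(\mu)\ge\ell$.} By \eqref{eq:step} we have $\sigma\xi=(0,\epsilon_\mu)$, so $\sigma\xi$ restricts on $X_{\Omega\setminus\{\lambda\}}$ to the Thom class of $C_\mu$. In ordinary cohomology this gives $\langle\xi,\sigma c_\mu\rangle=\langle\sigma\xi,c_\mu\rangle=1$. Hence
\[
\sigma c_\mu\in c_\lambda+\C c_\mu+F_{n-1}^i.
\]
This proves (a). It also shows that $c_\mu,\sigma c_\mu$ is a basis of $Q_\lambda$, which is therefore the regular representation.

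\emph{Case $0<a(\mu)<\ell$.} Now \eqref{eq:step} gives $\sigma\xi=(0,-a\epsilon_\mu)$. The class $\sigma\xi+a\eta=(ag,0)$ vanishes at $\mu$ and has the degree of $\xi$, so it equals $\kappa\xi$ with $\kappa\in\C$. Comparing values at $\lambda$ gives $g=\kappa\,\sigma(\epsilon_\mu)$.

Since $a\in N(\lambda)$, the variety $X_\Omega$ contains the closure of $U_ap_\lambda$. This is a projective line through $p_\lambda$ and $p_\mu$, and it is fixed pointwise by $\ker a\subset\hT$. Hence the two values of $\eta$ agree modulo $a$. As $\sigma$ acts trivially on $S/(a)$, we obtain $\kappa\epsilon_\mu\equiv\epsilon_\mu\pmod a$. But $a$ does not divide $\epsilon_\mu$, because $a\notin N(\mu)$ and distinct positive affine roots are not proportional. So $\kappa=1$, and
\[
\sigma\xi=\xi-a\eta,\qquad \eta=(\sigma(\epsilon_\mu),\epsilon_\mu)=\sigma\eta.
\]
Thus $\sigma$ acts trivially on $K/S_+K$.
\end{proof}

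\section{The dimension formula}\label{sec:dim}

\subsection{A basis of the homology}\label{sec:basis}

No further geometry is needed. For $\lambda\in\Lambda$ let
\[
D(\lambda)=\{i\in\{0,\dots,r\}\mid a_i(\lambda)\le-\ell\}.
\]
By \eqref{eq:sigma}, this set is empty exactly when $\lambda\in\Sigma$.

\begin{proposition}\label{prop:basis}
There is a basis $(b_\lambda)_{\lambda\in\Lambda}$ of $V$ such that $b_\lambda=c_\lambda$ for $\lambda\in\Sigma$ and, for every $0\le i\le r$,
\[
(1-\sigma_i)V=\operatorname{span}\{b_\lambda\mid i\in D(\lambda)\}.
\]
\end{proposition}

\begin{proof}
Fix $\lambda$ and put $J=D(\lambda)$. If $a_1(\lambda),\dots,a_r(\lambda)$ are all negative, then $a_0(\lambda)=\ell-\langle\theta,\lambda\rangle>0$. So $J$ is a proper subset of $\{0,\dots,r\}$, and $W_J=\langle\sigma_j\mid j\in J\rangle$ is finite. Let $w_J$ be its longest element, put $\mu=w_J\lambda$, and define
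\[
b_\lambda=\sum_{u\in W_J}\sgn(uw_J)\,u\,c_\mu.
\]
Then $\sigma_jb_\lambda=-b_\lambda$ for all $j\in J$, and $b_\lambda=c_\lambda$ if $J$ is empty.

Since $-w_J$ permutes the $a_j$ with $j\in J$, we have $a_j(\mu)\ge\ell$ for all $j\in J$. Writing $|u|$ for the Coxeter length, we claim that
\begin{equation}\label{eq:leading}
L(u\mu)=L(\mu)+|u|,\qquad uc_\mu\in c_{u\mu}+F_{L(u\mu)-1}\qquad(u\in W_J).
\end{equation}
This is clear for $u=1$. Assume it for $u$, and let $j\in J$ satisfy $|\sigma_ju|=|u|+1$. Then $u^{-1}a_j$ is a positive root of $W_J$, hence a nonempty sum of simple roots indexed by $J$. Therefore $a_j(u\mu)=(u^{-1}a_j)(\mu)\ge\ell$. By \eqref{eq:step} we get $L(\sigma_ju\mu)=L(u\mu)+1$. By Proposition \ref{prop:rankone}(a) and \eqref{eq:filtration} we get
\[
\sigma_juc_\mu\in\sigma_jc_{u\mu}+\sigma_jF_{L(u\mu)-1}\subset c_{\sigma_ju\mu}+F_{L(u\mu)}.
\]
This proves \eqref{eq:leading} by induction. As $w_J$ is the only element of maximal length, it follows that
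\[
b_\lambda\in c_\lambda+F_{L(\lambda)-1}.
\]
So the $b_\lambda$ form a basis of $V$.

Now fix $i$ and $n$, and consider the $b_\lambda$ with $i\in D(\lambda)$ and $L(\lambda)\le n$. For these $\lambda$ we have $L_i(\lambda)=L(\lambda)$, so $b_\lambda\in F_n^i$ by \eqref{eq:filtration}. They are linearly independent $(-1)$-eigenvectors of $\sigma_i$. By Proposition \ref{prop:rankone}(b), their number is the dimension of the $(-1)$-eigenspace on $F_n^i$, so they span it. Taking the union over $n$, the $b_\lambda$ with $i\in D(\lambda)$ span the $(-1)$-eigenspace on $V$, which is $(1-\sigma_i)V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
The $\sigma_i$ generate $\tW$, so $V_{\tW}=V/\sum_i(1-\sigma_i)V$. By Proposition \ref{prop:basis}, the denominator is the span of the $b_\lambda$ with $\lambda\notin\Sigma$. The remaining basis vectors are the $c_\lambda$ with $\lambda\in\Sigma$.
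\end{proof}

\subsection{Lattice points and Coxeter--Catalan numbers}\label{sec:count}

It remains to count $\Sigma$. We use the following result of Haiman \cite[\S7.4]{Hai}: \emph{if $m\geq1$ is coprime to $h$, then $W$ has exactly $\Cat_W(m,h)$ orbits on $\Lambda/m\Lambda$.} The closed $m$-dilated fundamental alcove is a strict fundamental domain for $W\ltimes m\Lambda$, so an equivalent statement is
\begin{equation}\label{eq:haiman}
\#\{\nu\in\Lambda\mid\langle\alpha_i,\nu\rangle\ge0\ \ (1\le i\le r),\ \ \langle\theta,\nu\rangle\le m\}=\Cat_W(m,h).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each degree, $H^*(X)^{\tW}$ is dual to $V_{\tW}$. By Theorem \ref{thm:basis} its total dimension is $|\Sigma|$.

Let $\rho^\vee$ be half the sum of the positive coroots, so that $\langle\alpha_i,\rho^\vee\rangle=1$ and $\langle\theta,\rho^\vee\rangle=h-1$. Then $(\ell-1)\rho^\vee\in\Lambda$. This is clear if $\ell$ is odd. If $\ell$ is even, then $h$ is odd, so $G=SL_{2k+1}$ and $\rho^\vee$ itself lies in $\Lambda$.

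The set $\Sigma$ is cut out by $\langle\alpha_i,\lambda\rangle\ge1-\ell$ and $\langle\theta,\lambda\rangle\le2\ell-1$. The shift $\nu=\lambda+(\ell-1)\rho^\vee$ therefore identifies it with the set in \eqref{eq:haiman} for
\[
m=2\ell-1+(\ell-1)(h-1)=(h+1)\ell-h.
\]
Since $m\equiv\ell\pmod h$, the number $m$ is coprime to $h$, and $|\Sigma|=\Cat_W(m,h)$.
\end{proof}

\begin{remark}
The condition $\gcd(\ell,h+1)=1$ plays no role, as was anticipated in \cite[\S2.2]{HKL}. Since $c_\lambda$ has degree $2|N(\lambda)|$, Theorem \ref{thm:basis} also gives the graded dimension for every $\ell$:
\[
\sum_kq^k\dim H^{2k}(\Gr^{\gamma,\zeta})^{\tW}=\sum_{\lambda\in\Sigma}q^{|N(\lambda)|}.
\]
\end{remark}

\begin{remark}
The blocks of \cite{HKL} correspond to the $\tW$-orbits $\omega\subset\Lambda$, and the block of $\omega$ contributes $|\Sigma\cap\omega|$ to the dimension. The real simplex $\{a_i>-\ell\}$ is bounded by affine root hyperplanes and is a translate of $h+1$ times the alcove $\{a_i>0\}$. It thus contains $(h+1)^r$ alcoves, and a regular orbit has one point in each. This recovers the dimension $(h+1)^r$ of the regular block found in \cite[Theorem 1.2]{BAL}.
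\end{remark}

\begin{example}
Let $G=SL_2$ and let $\ell$ be odd. For $\lambda=k\alpha^\vee$ we have $a_1(\lambda)=2k$ and $a_0(\lambda)=\ell-2k$. So $\Sigma$ is given by $-(\ell-1)/2\le k\le\ell-1$, and it has $(3\ell-1)/2=\Cat_W(3\ell-2,2)$ elements.
\end{example}

\end{document}
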